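# The Complexity of Computing the Invariant Distribution of a High-Dimensional Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu$ be the invariant distribution of a confluent, possibly degenerate diffusion on $\mathbb R^d$, and let $f$ be Lipschitz continuous. We show that, in high dimension and up to logarithmic factors, a confidence interval for $\nu(f)$ of radius $\varepsilon$ and level $1-\delta$ costs $d\,\varepsilon^{-2}\log(1/\delta)$ evaluations of the coefficients. The lower bound applies to all adaptive randomized algorithms, even when $f$ is one coordinate and the coefficients have any fixed number of bounded derivatives. The multilevel Euler method is therefore nearly optimal jointly in dimension, accuracy and confidence. We also show that the minimax Wasserstein error for sampling $\nu$ with $n\le d/5$ evaluations has exact order $\sqrt{d/n}$, which the Euler scheme with decreasing step attains. Both lower bounds come from the cost of computing the trace in Itô's formula.

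**Keywords:** invariant distribution, Euler scheme, multilevel Monte Carlo, query complexity, trace estimation.

## 1. Introduction

### 1.1. Setting

Consider the equation
$$dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dW_t, \tag{1.1}$$
where $b:\mathbb R^d\to\mathbb R^d$, $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$ and $W$ is a Brownian motion. A classical way to approximate its invariant distribution $\nu$, due to Lamberton and Pagès [LP], is to run
$$X_k=X_{k-1}+\gamma_k b(X_{k-1})+\sqrt{\gamma_k}\,\sigma(X_{k-1})U_k \tag{S}$$
with steps $\gamma_k\downarrow0$ and independent innovations $U_k$, here standard Gaussian. One then forms $\nu_n=\Gamma_n^{-1}\sum_{k\le n}\gamma_k\delta_{X_{k-1}}$, where $\Gamma_n=\sum_{k\le n}\gamma_k$.

Honoré, Menozzi and Pagès [HMP, Theorem 5] obtained non-asymptotic confidence intervals for this procedure. For smooth data, suitable steps and a diffusion that is confluent at rate $\alpha$, they prove
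$$\mathbb P\big[\sqrt{\Gamma_n}\,|\nu_n(f)-\nu(f)|>a\big]\le 2C_n\exp\Big(-c_n\frac{a^2\alpha^2}{2\|\sigma\|_\infty^2[f]_1^2}\Big), \tag{1.2}$$
with $c_n,C_n\to1$. The dimension is absent from the limiting exponent, but it governs how long one must wait for $c_n$ and $C_n$ to settle.

Multilevel methods [Gi] have since reduced the cost of accuracy $\varepsilon$ to about $\varepsilon^{-2}$ [GMSVZ, PP, FG]. Egéa and Panloup [EP] tracked the dimension and obtained a cost of about $d\varepsilon^{-2}$ for additive noise.

These results concern particular algorithms. We ask what a confidence interval costs when any algorithm is allowed. In particular, is the factor $d$ only a defect of the Euler scheme? One might think so, since the variance of $f$ under $\nu$ is bounded independently of $d$, and since well-conditioned log-concave distributions can be sampled with $d^{o(1)}$ gradient evaluations [OA]. We prove that for state-dependent noise the factor $d$ is necessary, and that it multiplies the entire Monte Carlo cost.

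### 1.2. Assumptions and Related Results

Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm.

**Hypotheses.** The class $\mathcal C_d$ consists of the pairs $(b,\sigma)$ such that, for all $x,y$:

**(B)** *Bounds.* $|b(0)|\le\sqrt d$ and $\|\sigma(x)\|\le1$.

**(L)** *Lipschitz continuity.* $|b(x)-b(y)|\le3|x-y|$ and $\|\sigma(x)-\sigma(y)\|_F\le|x-y|$.

**(D)** *Confluence.* $\langle b(x)-b(y),x-y\rangle+\frac12\|\sigma(x)-\sigma(y)\|_F^2\le-\frac12|x-y|^2$.

The numerical constants only fix a normalization. Under these conditions the semigroup contracts the Wasserstein distance $\mathcal W_2$, and $\nu$ exists and is unique. Our main lower bound holds on the much smaller class $\mathcal S_{d,k}\subset\mathcal C_d$ defined by:

**(R$_k$)** *Regularity.* The coefficients are of class $C^k$, with $b(0)=0$, $\|\sigma\|\le1$ and
$$\|D^j(b+\mathrm{id})\|\le\tfrac14,\qquad \|D^j\sigma\|\le\tfrac1{4\sqrt d},\qquad 1\le j\le k.$$

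For $k\ge4$, such coefficients satisfy the confluent and regular assumption $(\mathbf C_{\mathbf R})$ of [HMP].

**Algorithms.** An algorithm with $n$ evaluations draws a random seed and queries $n$ points. Each point is a measurable function of the seed and of the earlier answers. The answer at $x$ is the exact value of $b(x)$ and of the whole matrix $\sigma(x)$. The output is a measurable function of the seed and the answers. The function $f$ is known, and all other computation is free.

We write $\mathrm{Comp}(\mathcal C,f,\varepsilon,\delta)$ for the least $n$ for which some algorithm satisfies
$$\mathbb P\big[|\text{output}-\nu(f)|>\varepsilon\big]\le\delta\qquad\text{for every }(b,\sigma)\in\mathcal C .$$

**Earlier lower bounds.** Clark and Cameron [CC] proved an order barrier for approximating a given solution from its Brownian increments. It does not constrain methods that only approximate a law. Lower bounds for expectations appear in [PR, CDMR, MY], and for exact simulation in [BJL]. These works keep the dimension of the equation fixed.

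For well-conditioned log-concave sampling, the lower bounds are of order $\log d$ [CDLLN] and $\exp(c\log^{1/3}d)$ [ZS], and [OA] excludes a polynomial one. A nearly linear lower bound is known for normalizing constants [GLL], but these are not expectations of $1$-Lipschitz functions. We know of no earlier lower bound for $\nu(f)$ that matches the dimension dependence of the Euler method.

**Borrowed ideas.** Estimating a trace from matrix-vector products is known to be hard [WWZ, JPWZ, WZZ]. Lemma 5 is a variant of these results and uses the conditioning of Gaussian matrices found in [SER]. Chewi et al. [CDLLN] already reduced a trace problem, for the inverse of a matrix, to sampling. Kebaier [Ke] used a diffusion living on a submanifold to show that the Euler scheme can have weak order $1/2$. Hiding a mean in random bumps goes back to Bakhvalov [Ba], and Lemma 4 uses the method of mixtures as in [APS].

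What is new is to make the diffusion compute hidden traces through Itô's formula, and to force an algorithm to compute them again for each effectively independent sample.

Section 2 states the results and Section 3 proves the main lower bound. Section 4 gives the lower bounds without logarithms. Section 5 proves the upper bounds, by standard arguments, and Section 6 contains two applications.

### 1.3. Notations

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $k$ in Section 3 and are absolute in Sections 4 and 5. We write $[f]_1$ for the Lipschitz constant of $f$, and set $\hat x=x/|x|$ and $f_*(x)=x_d$.

The norm $\|D^jg(x)\|$ is the supremum of $|D^jg(x)[u_1,\dots,u_j]|$ over unit vectors. If $g$ is matrix-valued, the operator norm replaces $|\cdot|$.

We use the usual concentration and comparison inequalities [Ve] and the basic properties of the relative entropy $\mathrm{KL}$ [Ts]. We also use the following standard fact, which follows by induction on the number of observations.

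**(G)** Suppose a Gaussian element is observed through finitely many continuous linear functionals, each chosen from the earlier values. Then its conditional law is given by the same formulas as if these functionals had been fixed in advance.

## 2. Main results

### 2.1. The cost of a confidence interval

**Theorem 1.** *Let $\varepsilon,\delta\in(0,1/2]$ and $\ell=\log(d/\varepsilon)$.*

*(a) For every $d$ and every $f$ with $[f]_1\le1$,*
$$\mathrm{Comp}(\mathcal C_d,f,\varepsilon,\delta)\le C\,\log^2(1/\varepsilon)\,\frac{d}{\varepsilon^2}\log\frac1\delta .$$
*This bound is achieved by a median of multilevel estimators built from* (S).

*(b) For every $k\ge1$ there is a constant $C_k$ with the following property. If $d\ge C_k$, $\varepsilon\le\ell^{-C_k}$, $\delta\le1/16$ and $\ell^{C_k}\log(1/\delta)\le d$, then*
$$\mathrm{Comp}(\mathcal S_{d,k},f_*,\varepsilon,\delta)\ge \ell^{-C_k}\,\frac{d}{\varepsilon^2}\log\frac1\delta .$$

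**Remark 1.** For large $d$, the range in (b) contains $\varepsilon=d^{-\gamma}$ for every fixed $\gamma>0$, and all $\delta\in[e^{-d^{0.99}},1/16]$. Since $\mathcal S_{d,k}\subset\mathcal C_d$, the two bounds match up to a power of $\ell$ on both classes. Thus the mean of one coordinate of a smooth diffusion is about as expensive as the worst Lipschitz problem.

### 2.2. Optimality of the Euler scheme as a sampler

For algorithms whose output is a point of $\mathbb R^d$, set
$$e_p(n,d)=\inf_{\text{algorithms}}\ \sup_{(b,\sigma)\in\mathcal C_d}\mathcal W_p\big(\mathrm{Law}(\text{output}),\nu\big),$$
where the infimum is over algorithms with $n$ evaluations.

**Theorem 2.** *For $d$ large enough and $1\le n\le d/5$,*
$$c\sqrt{d/n}\le e_1(n,d)\le e_2(n,d)\le C\sqrt{d/n}.$$
*The upper bound holds for all $n$ and $d$, and is achieved by* (S) *with $X_0=0$ and $\gamma_k=4/(k+144)$. The lower bound holds even if the drift is a known linear map.*

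The same example removes the logarithms from Theorem 1 at fixed accuracy.

**Theorem 3.** *There is an absolute constant $\varepsilon_0>0$ such that, for $d$ large enough,*
$$d/5\le\mathrm{Comp}(\mathcal C_d,f_*,\varepsilon_0,1/8)\le Cd .$$

**Remark 2 (Scope).** The hard diffusions are degenerate, as $(\mathbf C_{\mathbf R})$ permits. We claim no lower bound when $\sigma\sigma^*$ is bounded below uniformly in $d$. The bounds concern point evaluations, and do not cover an oracle that also returns the full tensor $D\sigma$ or the Itô–Stratonovich correction. We do not determine the exact power of the logarithm in Theorem 1.

## 3. Proof of the lower bound (Theorem 1(b))

### 3.1. Strategy

Let $X$ be an Ornstein–Uhlenbeck process with generator $\mathcal A=\Delta-x\cdot\nabla$, and let $g$ be a smooth vector-valued function. If
$$dY=\sqrt2\,Dg(X)\,dW+\big((\mathcal Ag+g)(X)-Y\big)dt,$$
then $Y=g(X)$ in the stationary regime.

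We delete from this drift a part of the Itô term $\Delta g$, proportional to a field $\kappa$. The difference $g(X)-Y$ then becomes a running average of that part. In this way the diffusion computes $\kappa$, although the coefficients of $Y$ do not display it. We choose $g$ at random so that learning $\kappa$ in $J$ distant regions requires about $Jd$ evaluations.

A last coordinate averages a scalar function $F(X)$, seen through a gate. The gate is open only when $g(x)-y$ is correlated with $\kappa(x)$. The diffusion almost always finds it open. An algorithm pays about $d$ evaluations for each region where it opens the gate, and it needs about $\varepsilon^{-2}\log(1/\delta)$ regions to estimate the mean of $F$.

### 3.2. Construction and explicit controls

The constant $C_k$ is chosen last. We may thus assume that $\ell$ is large and that $d$ exceeds any fixed power of $\ell$. We write $A\prec B$ for $A\le\ell^CB$. Set
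$$m=\lfloor d\ell^{-14}\rfloor,\quad q=\lfloor d/2\rfloor,\quad \lambda=\ell^6/m,\quad r=\ell^{-2},\quad M=\lceil d\varepsilon^{-2}\rceil\le e^{3\ell}.$$

Let $\mathbb A=\{x\in\mathbb R^m:\sqrt m/2\le|x|\le2\sqrt m\}$. Fix a smooth $\chi:\mathbb R^m\to[0,1]$ supported in $\mathbb A$, equal to $1$ for $\frac34\sqrt m\le|x|\le\frac32\sqrt m$, with $\|D^j\chi\|\le Cm^{-j/2}$ for $j\le k+2$. Fix also a smooth nondecreasing $\Theta$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$.

**The Gaussian field.** Let $\Phi:\mathbb R^m\to\mathcal H$ be a smooth map into a Hilbert space with
$$\langle\Phi(x),\Phi(y)\rangle=e^{-\lambda|x-y|^2/2}.$$
Define
$$e_j(x)=\lambda^{-1/2}\partial_j\Phi(x),\qquad \tau(x)=m^{-1/2}\sum_{j=1}^me_j(x)\otimes e_j(x).$$
With $s=\lambda|x-y|^2$, differentiating the kernel gives
$$\begin{aligned}\langle e_j(x),e_l(y)\rangle&=\big(\delta_{jl}-\lambda(x-y)_j(x-y)_l\big)e^{-s/2},\\ \langle\tau(x),\tau(y)\rangle&=\frac{m-1+(1-s)^2}{m}\,e^{-s}\ \ge\ \tfrac12e^{-s}.\end{aligned} \tag{3.1}$$
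In particular the $e_j(x)$ are orthonormal and $|\tau(x)|=1$.

Let $\mathsf W$ be an isonormal Gaussian process on $\mathbb R^q\otimes\mathcal H\otimes\mathcal H$, and let $(\iota_i)$ be the canonical basis of $\mathbb R^q$. We take smooth versions of the $\mathbb R^q$-valued fields
$$G_i(x)=\mathsf W\big(\iota_i\otimes\Phi(x)\otimes\Phi(x)\big),\qquad \kappa_i(x)=q^{-1/2}\,\mathsf W\big(\iota_i\otimes\tau(x)\big).$$
Put $\beta=2\lambda\sqrt{mq}$, so that $1\le\beta\prec1$. The Leibniz rule gives
$$\begin{aligned}\partial_jG_i&=\mathsf W\big(\iota_i\otimes(\partial_j\Phi\otimes\Phi+\Phi\otimes\partial_j\Phi)\big),\\ \Delta G_i-\beta\kappa_i&=\mathsf W\big(\iota_i\otimes(\Delta\Phi\otimes\Phi+\Phi\otimes\Delta\Phi)\big).\end{aligned} \tag{3.2}$$
Every tensor on the right has $\Phi(x)$ as a factor, whereas $\tau(x)$ does not. The proof rests on this difference.

**The scalar function.** Let $u_1,\dots,u_M$ be uniform on the sphere of radius $\sqrt m$ in $\mathbb R^m$. Let $s_1,\dots,s_M$ be Bernoulli variables with parameter $\vartheta$. All of these are independent, and independent of $\mathsf W$. We write $\mathbb P_\vartheta$ for the joint law.

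Put $H(s)=\mathbb P[\langle u_1,\hat x\rangle>s]$, which does not depend on $x\ne0$, and define $t$ by $H(t)=1/M$. With $w=\ell^{-1/2}$ and $p=\lceil3\ell\rceil$, set
$$F(x)=\Theta\Big(\sum_{a=1}^Ms_a\,\psi(\langle u_a,\hat x\rangle)\Big),\qquad\psi(s)=\Big(\frac{s-t}{w}\Big)_+^p .$$
The value $F(x)$ involves $s_a$ only if $u_a$ lies in $\mathrm{Cap}(x)=\{u:\langle u,\hat x\rangle>t\}$.

**The diffusion.** Let $\varrho=c_0\ell^{-6}$, where the absolute constant $c_0$ is fixed in the proof of Lemma 3. Define
$$g=\chi G,\qquad h=\mathcal Ag+g-\beta\chi\kappa,\qquad z(x,y)=\frac{g(x)-y}{\beta},$$
$$\Lambda(x,z)=\Theta\Big(\frac{\langle z,\kappa(x)\rangle}{\varrho}\Big)\Big(1-\Theta\Big(\frac{|z|^2}8\Big)\Big),\qquad\Psi(x,y)=\chi(x)F(x)\Lambda\big(x,z(x,y)\big).$$
The function $\Lambda$ is the gate. On $\mathbb R^m\times\mathbb R^q\times\mathbb R$, consider
$$\begin{aligned}dX&=-X\,dt+\sqrt2\,dW,\\ dY&=(h(X)-Y)\,dt+\sqrt2\,Dg(X)\,dW,\\ dV&=(\Psi(X,Y)-V)\,dt.\end{aligned} \tag{3.3}$$

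The hard pair $(b,\sigma)$ consists of the coefficients of $(X/2,\eta Y,\eta^{k+1}V)$, with $\eta$ given by Lemma 1. To reach dimension $d$, we insert noiseless coordinates with drift $-x_i$ before the last one, and we complete $\sigma$ with zero columns. We always describe queries in the unscaled variables $(x,y,v)$.

**Lemma 1 (Regularity).** *There is an event $\mathsf E$, depending only on $\mathsf W$ and of probability at least $1-Ce^{-d}$, on which*
$$\|D^jG(x)\|\le C\sqrt d\,\lambda^{j/2},\qquad\|D^j\kappa(x)\|\le C\lambda^{j/2} \tag{3.4}$$
*for $|x|\le2\sqrt m$ and $0\le j\le k+2$. One can choose $\eta=\ell^{-C}$ so that $(b,\sigma)\in\mathcal S_{d,k}$ on $\mathsf E$.*

**Lemma 2 (Caps).** *We have $H(t-w)\le C/M$ and $H(t+w)\ge c/M$. Moreover, if $x_1,\dots,x_n\in\mathbb A$ all lie within $r\sqrt m$ of a set of $J'$ points of $\mathbb A$, then*
$$\mathbb P\Big[u_1\in\bigcup_{i\le n}\mathrm{Cap}(x_i)\Big]\le\frac{CJ'}M+ne^{-\ell^3/32}.$$

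**Lemma 3 (Value of the mean).** *Let $\bar F(\vartheta)=\mathbb E_\vartheta F(x)$, which does not depend on $x\ne0$. Then $\bar F'\ge c_1>0$, and*
$$\mathbb P_\vartheta\Big[\mathsf E\cap\big\{|\nu(f_*)-\eta^{k+1}\bar F(\vartheta)|\le\varepsilon\big\}\Big]\ge1-Ce^{-cm}.$$

Call a query $(x,y,v)$ a *hit* if $x\in\mathbb A$ and $\Lambda(x,z(x,y))\ne0$. Fix a $1$-net $\mathcal N\subset\mathbb A$ with at most $(1+4\sqrt m)^m\le e^{m\ell}$ points, and let $[x]$ be a nearest point of $\mathcal N$ to $x\in\mathbb A$. The next lemma is the main step.

**Lemma 4 (Hits occupy few regions).** *Consider an algorithm with $1\le n\le e^{2\ell}$ evaluations, and put $J=\lceil n\ell^{13}/m\rceil$. Let $\mathsf B$ be the event that the net points $[x]$ of its hits include $J$ points at mutual distances at least $r\sqrt m/2$. Then $\mathbb P_\vartheta[\mathsf B\cap\mathsf E]\le e^{-m}$.*

**Proof of Theorem 1(b).** Take an algorithm with $n\ge1$ evaluations, accuracy $\varepsilon$ and failure probability at most $\delta$ on $\mathcal S_{d,k}$. We may assume $n\le e^{2\ell}=d^2\varepsilon^{-2}$, since otherwise the conclusion holds.

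*Step 1: a testing problem.* Put
$$\vartheta_\pm=\tfrac12\pm\Delta_0,\qquad\Delta_0=\frac{3\varepsilon}{c_1\eta^{k+1}}.$$
Then $\Delta_0\prec\varepsilon$, and $\Delta_0\le1/4$ if $C_k$ is large. By Lemma 3, the two numbers $\eta^{k+1}\bar F(\vartheta_\pm)$ differ by at least $6\varepsilon$. Choosing the one nearer to the output gives a test between $\mathbb P_{\vartheta_+}$ and $\mathbb P_{\vartheta_-}$.

Modify the procedure as follows. If a query causes $\mathsf B$ to occur, stop before answering it and decide arbitrarily. Whether a given point is a hit depends only on $\mathsf W$. By Lemmas 1, 3 and 4, each error probability of the stopped test is at most $\delta+Ce^{-cm}\le2\delta$.

*Step 2: few bits are read.* The answer to a query that is not a hit does not involve the pairs $(u_a,s_a)$. Say that $s_a$ is *read* if $u_a\in\mathrm{Cap}(x)$ for some answered hit $(x,y,v)$. Let $R$ be the number of bits read.

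Fix $a$ and consider the stopped run in which $s_a$ is replaced by $0$. This run does not depend on $u_a$. Its queries agree with those of the true run up to and including the first answered hit whose cap contains $u_a$. Hence $s_a$ is read exactly when $u_a$ lies in the cap of an answered hit of the modified run.

Among the net points of these hits, a maximal $r\sqrt m/2$-separated set has at most $J-1\le2n\ell^{27}/d$ elements. All these hits lie within $r\sqrt m/2+1\le r\sqrt m$ of that set. Applying Lemma 2 and summing over $a$, we get
$$\mathbb E_{\vartheta_+}R\le C(J-1)+Mne^{-\ell^3/32}\prec n/d .$$

*Step 3: entropy.* The law of $\mathsf W$, the $u_a$ and the seed is the same under both hypotheses. Given these variables, the stopped test is a decision tree that reads $R$ of the bits $s_a$. By the chain rule, the relative entropy between the two laws of its decision satisfies
$$\mathrm{KL}\le\mathbb E_{\vartheta_+}[R]\;\mathrm{KL}\big(\mathrm{Ber}(\vartheta_+)\,\|\,\mathrm{Ber}(\vartheta_-)\big)\le C\Delta_0^2\,\mathbb E_{\vartheta_+}R\prec\frac{n\varepsilon^2}d .$$
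By the Bretagnolle–Huber inequality, the two error probabilities add up to at least $\frac12e^{-\mathrm{KL}}$. Therefore $\mathrm{KL}\ge\log\frac1{8\delta}\ge\frac14\log\frac1\delta$. Comparing the two bounds proves the theorem. $\square$

### 3.3. Proof of the Technical Lemmas

**Proof of Lemma 1.** Each of the fields $G$ and $\sqrt q\,\kappa$ has independent coordinates with covariance of the form $\rho(\lambda|x-y|^2)$. By (3.1), the derivatives of $\rho$ at $0$ are bounded uniformly in $m$. The centered Gaussian process
$$\lambda^{-j/2}\big\langle v_0,D^jG(x)[v_1,\dots,v_j]\big\rangle,\qquad|x|\le2\sqrt m,\quad|v_i|\le1,$$
therefore has variance at most $C$. Its $L^2$ increments are at most $C(\sqrt\lambda\,|x-x'|+\sum_i|v_i-v_i'|)$.

By the Sudakov–Fernique inequality, its expected supremum is at most $C(\sqrt\lambda\,m+\sqrt m+\sqrt q)\le C\sqrt d$. By Gaussian concentration, the supremum is at most $C\sqrt d$ outside an event of probability $e^{-d}$. The same argument applies to $\sqrt q\,\kappa$, and (3.4) follows.

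Now work on $\mathsf E$. Since $1/m\le\lambda\prec1/d$, the Leibniz rule gives
$$\|D^jg\|\prec d^{(1-j)/2},\qquad0\le j\le k+2.$$
We have $\|D^j\Delta g\|\le m\|D^{j+2}g\|$, and $|x|\le2\sqrt m$ on the support of $g$. Hence $\|D^jh\|\prec d^{(1-j)/2}$ for $j\le k$.

To bound the derivatives of $F$, put $y_a=s_a(\langle u_a,\hat x\rangle-t)_+/w$. The function $F$ is locally constant where $\sum_ay_a^p>1$. Elsewhere, Hölder's inequality gives, for $1\le j\le k$,
$$\sum_as_a\big|\psi^{(j)}(\langle u_a,\hat x\rangle)\big|\le(p/w)^j\sum_ay_a^{p-j}\le(p/w)^jM^{j/p}\prec1 .$$
On $\mathbb A$, the derivatives of $x\mapsto\langle u_a,\hat x\rangle$ of orders $1$ to $k$ are bounded by $C$. Thus $\|D^jF\|\prec1$ there. The derivatives of $z$ of orders $1$ to $k$ are also $\prec1$, and $|z|\le3$ on the support of $\Lambda$. It follows that $\|D^j\Psi\|\prec1$ for $j\le k$.

After rescaling, the nonzero components of $b+\mathrm{id}$ are $\eta h(2x)$ and $\eta^{k+1}\Psi(2x,y/\eta)$. They vanish at the origin, and their derivatives of orders $1$ to $k$ are $\prec\eta$. The nonzero blocks of $\sigma$ are $I_m/\sqrt2$ and $\sqrt2\,\eta Dg(2x)$. For $0\le j\le k$, the $j$-th derivative of the second block is $\prec\eta d^{-j/2}$. So **(R$_k$)** holds for $\eta=\ell^{-C}$ with $C$ large. $\square$

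**Proof of Lemma 2.** The standard cap bound $H(s)\le e^{-s^2/2}$, valid for $s\ge0$, gives $0\le t\le\sqrt{6\ell}$. The density of $\langle u_1,\hat x\rangle$ is proportional to $(1-s^2/m)^{(m-3)/2}$. Its logarithmic derivative is $O(\sqrt\ell)$ for $|s|\le11\sqrt\ell$, so a shift by $w$ changes the density by a bounded factor in that range. The mass beyond $10\sqrt\ell$ is at most $e^{-50\ell}$, which is negligible compared with $1/M$. This proves the first two bounds.

Let $x,x'\in\mathbb A$ with $|x-x'|\le r\sqrt m$. Then $|\hat x-\hat x'|\le4r$, and
$$\mathrm{Cap}(x)\subset\{\langle u,\hat x'\rangle>t-w\}\cup\{\langle u,\hat x-\hat x'\rangle>w\}.$$
The first set depends only on $x'$ and has probability at most $C/M$. The second has probability at most $H(w/(4r))\le e^{-\ell^3/32}$. A union bound concludes. $\square$

**Proof of Lemma 3.** Differentiating in $\vartheta$,
$$\bar F'(\vartheta)=\sum_a\mathbb E_\vartheta\big[F(x)|_{s_a=1}-F(x)|_{s_a=0}\big].$$
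Each difference is nonnegative. It equals $1$ if $\langle u_a,\hat x\rangle\ge t+w$ and no other $u_{a'}$ lies in $\mathrm{Cap}(x)$. Hence
$$\bar F'\ge MH(t+w)(1-1/M)^{M-1}\ge c_1 .$$

We next show that the gate is open in the stationary regime. By Itô's formula, $Z=z(X,Y)$ satisfies $dZ=((\chi\kappa)(X)-Z)\,dt$. So the stationary solution of (3.3) is built from a stationary process $X$, independent of $\mathsf W$, and satisfies
$$Z_{0,i}=q^{-1/2}\,\mathsf W(\iota_i\otimes\zeta),\qquad\zeta=\int_0^\infty e^{-s}\chi(X_{-s})\tau(X_{-s})\,ds,\qquad|\zeta|\le1.$$

By reversibility, $X_{-s}=e^{-s}(X_0+B_{e^{2s}-1})$ for a Brownian motion $B$ independent of $X_0$. Lévy's maximal inequality and Gaussian tail bounds show that, with probability at least $1-Ce^{-cm}$,
$$0.9\sqrt m\le|X_0|\le1.1\sqrt m,\qquad\sup_{s\le\ell^{-6}}|X_{-s}-X_0|\le C\ell^{-3}\sqrt m .$$
On this event, $\chi(X_{-s})=1$ and $\lambda|X_{-s}-X_0|^2\le C$ for $s\le\ell^{-6}$. By (3.1), all times contribute nonnegatively to $\langle\zeta,\tau(X_0)\rangle$, and these early times contribute at least $c\ell^{-6}$. We fix $c_0$ so that $\langle\zeta,\tau(X_0)\rangle\ge2\varrho$ on this event.

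Given the path of $X$, both $\langle Z_0,\kappa(X_0)\rangle$ and $|Z_0|^2$ are averages of $q$ independent products of two Gaussian variables with variances at most $1$. Their means are $\langle\zeta,\tau(X_0)\rangle$ and $|\zeta|^2$. On the preceding event, Bernstein's inequality gives
$$\langle Z_0,\kappa(X_0)\rangle\ge\varrho,\qquad|Z_0|\le2,$$
except with conditional probability $Ce^{-cq\varrho^2}\le Ce^{-m}$. When these inequalities hold, $\chi(X_0)\Lambda(X_0,Z_0)=1$.

Let $\mathcal G$ be the standard Gaussian measure on $\mathbb R^m$. The stationary mean of $V$ equals that of $\Psi(X,Y)$. By Markov's inequality over $\mathsf W$, outside an event of probability $Ce^{-cm}$,
$$\big|\nu(f_*)-\eta^{k+1}\mathcal G(F)\big|\le Ce^{-cm}\le\varepsilon/2 .$$

Finally, replacing one pair $(u_a,s_a)$ changes $F$ only on two cones, each of $\mathcal G$-measure $1/M$. McDiarmid's inequality gives
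$$\mathbb P_\vartheta\big[|\mathcal G(F)-\bar F(\vartheta)|>\varepsilon/2\big]\le2e^{-M\varepsilon^2/8}\le2e^{-d/8}.\qquad\square$$

**Proof of Lemma 4.** Condition on the seed and on all the pairs $(u_a,s_a)$, so that only $\mathsf W$ is random.

*Step 1: linear observations.* A query with $x\notin\mathbb A$ gives no information about $\mathsf W$. At a query with $x\in\mathbb A$, we reveal in turn:

1. the values $G(x)$, $DG(x)$ and $\Delta G(x)-\beta\kappa(x)$, which determine $z=z(x,y)$;
2. the two scalars $\langle z,\kappa(x)\rangle$ and $\langle z,\kappa([x])\rangle$.

These data determine the answer. Indeed, they determine $Dg(x)$ and $\Psi(x,y)$, and also
$$h=\chi(\Delta G-\beta\kappa)+2DG\,\nabla\chi+G\,\Delta\chi-Dg\,x+g .$$

Each revealed number is the value of $\mathsf W$ at a vector chosen from the earlier values. Let $\Pi$ be the orthogonal projection onto the span of all these vectors. Let $P$ be the orthogonal projection in $\mathcal H$ onto the span of the $\Phi(x)$ at the queried points. Its rank is at most $n$.

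By (3.2), the vectors of the first kind lie in
$$\mathbb S=\mathbb R^q\otimes\big(P\mathcal H\otimes\mathcal H+\mathcal H\otimes P\mathcal H\big).$$
There are at most $2n$ vectors of the second kind. Hence $\Pi\le\Pi_{\mathbb S}+\Pi'$, where $\Pi_{\mathbb S}$ is the projection onto $\mathbb S$ and $\Pi'$ is a projection of rank at most $2n$.

*Step 2: a deterministic trace bound.* Fix $x^1,\dots,x^J\in\mathcal N$ at mutual distances at least $r\sqrt m/2$. For two distinct points of this set, $s\ge\ell^2/4$ in (3.1). The corresponding block of the Gram matrix of $(e_j(x^a))_{j,a}$ has norm at most $(1+s)e^{-s/2}$. Since $J\le e^{2\ell}$, the whole Gram matrix has norm at most $2$. The same holds for the Gram matrix of $(\tau(x^a))_a$.

It follows that
$$\sum_{a,j}|Pe_j(x^a)|^2\le2\operatorname{rank}P\le2n . \tag{3.5}$$
It also follows that the operator $T$ on $\mathbb R^{qJ}$ sending the basis vector $(i,a)$ to $2^{-1/2}\iota_i\otimes\tau(x^a)$ has norm at most $1$.

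The projections $P\otimes I$ and $I\otimes P$ commute. So the squared norm of the projection of $\tau(x^a)$ onto the sum of their ranges is at most
$$|(P\otimes I)\tau(x^a)|^2+|(I\otimes P)\tau(x^a)|^2=\frac2m\sum_j|Pe_j(x^a)|^2 .$$
By (3.5), the matrix $Q=T^*\Pi T$ satisfies, on every run,
$$0\le Q\le I,\qquad\operatorname{Tr}Q\le\frac{2nq}m+2n\le\frac{4nq}m . \tag{3.6}$$

*Step 3: the conditional mean is small.* Apply the Gram–Schmidt procedure to the revealed vectors, in order. This gives orthonormal vectors $\phi_1,\phi_2,\dots$, each determined by the earlier observations. By **(G)**, each $\mathsf W(\phi_j)$ is standard Gaussian given those observations. Put
$$\xi=\sum_j\mathsf W(\phi_j)\,T^*\phi_j\in\mathbb R^{qJ}.$$
The number of observations is bounded, so successive conditioning gives, for every fixed $\omega\in\mathbb R^{qJ}$,
$$\mathbb E\exp\big(\langle\omega,\xi\rangle-\tfrac12\langle\omega,Q\omega\rangle\big)=1 .$$
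Integrating in $\omega$ against the standard Gaussian measure yields
$$\mathbb E\Big[\det(I+Q)^{-1/2}\exp\big(\tfrac12\langle\xi,(I+Q)^{-1}\xi\rangle\big)\Big]=1 .$$
Since $(I+Q)^{-1}\ge I/2$ and $\det(I+Q)\le e^{\operatorname{Tr}Q}$, we obtain from (3.6)
$$\mathbb E\,e^{|\xi|^2/4}\le e^{2nq/m}. \tag{3.7}$$

*Step 4: hits make it large.* Suppose that $\mathsf E$ holds and that $x^a=[x]$ for some hit. By the definition of $\Lambda$, this hit has $|z|\le3$ and $\langle z,\kappa(x)\rangle\ge\varrho/2$. By (3.4), $|\kappa(x)-\kappa(x^a)|\le C\sqrt\lambda\le\varrho/12$. Hence $\langle z,\kappa(x^a)\rangle\ge\varrho/4$.

This scalar was revealed, so $z\otimes\tau(x^a)$ lies in the range of $\Pi$. Writing $\xi_a\in\mathbb R^q$ for the $a$-th block of $\xi$, we get
$$\langle z,\kappa(x^a)\rangle=\sqrt{2/q}\,\langle z,\xi_a\rangle,\qquad\text{and so}\qquad|\xi_a|^2\ge q\varrho^2/288 .$$

If this happens for every $a\le J$, then $|\xi|^2\ge Jq\varrho^2/288$. We apply Markov's inequality to (3.7) and sum over the at most $e^{Jm\ell}$ choices of $(x^a)$:
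$$\mathbb P_\vartheta[\mathsf B\cap\mathsf E]\le\exp\Big(Jm\ell+\frac{2nq}m-\frac{Jq\varrho^2}{1152}\Big)\le\exp\Big(Jd\big(2\ell^{-13}-c\,\ell^{-12}\big)\Big)\le e^{-m}.\qquad\square$$

## 4. A refinement without logarithms (lower bounds in Theorems 2 and 3)

Here one hidden trace vector is enough, and quadratic forms replace the field $G$. We reset the notation. For $1\le n\le d/5$, put
$$m=\Big\lfloor\frac{d-1}2\Big\rfloor,\qquad\tau=\frac1{16\sqrt n},\qquad\rho=\frac{\tau\sqrt m}4 .$$
For large $d$, we have $n+1\le m/2$ and $\rho\ge1/64$.

Let $\mu$ be uniform on $\{-\tau,\tau\}^m$. Let $B_1,\dots,B_m$ be independent standard Gaussian vectors in the space of traceless symmetric $m\times m$ matrices, equipped with the Frobenius norm, and independent of $\mu$. Set
$$A_i=(B_i+2\mu_iI)/m,\qquad\text{so that }\operatorname{Tr}A_i=2\mu_i .$$

**Lemma 5 (Simultaneous trace estimation).** *Suppose a procedure computes at most $n+1$ adaptive products $v\mapsto(A_iv)_{i\le m}$ and returns a list of at most $m$ vectors. For large $m$, with probability at least $1/2$, every vector in the list is at distance at least $\rho$ from $\mu$.*

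*Proof.* By linearity, we may assume that there are exactly $n+1$ queries $v_1,v_2,\dots$ and that they are orthonormal.

Given $\mu$, the matrix $A_i$ is $m^{-1}$ times a standard Gaussian symmetric matrix, conditioned on $\operatorname{Tr}A_i=2\mu_i$. By **(G)**, after $j-1$ queries its compression to $\{v_1,\dots,v_{j-1}\}^\perp$ has the same description, in dimension $m'=m-j+1\ge m/2$ and with trace $2\mu_i-\sum_{l<j}\langle v_l,A_iv_l\rangle$.

Thus the only new component of $A_iv_j$ whose conditional law depends on $\mu$ is $\langle v_j,A_iv_j\rangle$. It is Gaussian and conditionally independent of the other components. Its variance is $(1-1/m')/m^2$, and its mean is $2\mu_i/m'$ plus a known quantity. If $P_\mu$ is the law of the transcript given $\mu$, the chain rule gives
$$\mathrm{KL}(P_\mu\|P_0)\le16\tau^2(n+1)m\le m/8 .$$

A vector at distance less than $\rho$ from $\mu$ has the wrong sign in fewer than $\rho^2/\tau^2=m/16$ coordinates. If the transcript were drawn from $P_0$ independently of $\mu$, Hoeffding's inequality would bound the probability of listing such a vector by $me^{-2m(7/16)^2}\le e^{-m/3}$.

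For probability measures $P,P'$ and an event $E$, one has $P(E)\log(1/P'(E))\le\mathrm{KL}(P\|P')+\log2$. The true probability is therefore at most $(m/8+\log2)/(m/3)\le1/2$. $\square$

**The diffusion.** For unit vectors $u,v,v'$, the variable $\sum_iu_i\langle v,B_iv'\rangle$ is Gaussian with variance at most $1$. A union bound over three $1/6$-nets of the sphere shows that, on an event $\mathsf E'$ of probability at least $1-e^{-m}$,
$$\big|(\langle v,A_iv'\rangle)_{i\le m}\big|\le Cm^{-1/2}|v|\,|v'|\qquad\text{for all }v,v'. \tag{4.1}$$

Let $\pi$ be the projection onto the ball of radius $\sqrt m$. Put
$$Q(x)=(\langle x,A_ix\rangle)_{i\le m},\qquad z(x,y)=Q(\pi x)-y.$$
On $\mathsf E'$, the map $z$ is $C$-Lipschitz. The matrix with rows $A_i\pi x$ has operator norm at most $C$, and it is $C$-Lipschitz in $x$ for the Frobenius norm. For $s\in\{-1,0,1\}$, consider
$$\begin{aligned}dX&=-X\,dt+dW,\\ dY_i&=-2Y_i\,dt+2\langle A_i\pi X,dW\rangle,\\ dV&=\big(s\,(\rho-|z(X,Y)-\mu|)_+-V\big)\,dt .\end{aligned}$$
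For a small absolute constant $\eta$, the coefficients of $(X/2,\eta Y,\eta^2V)$, padded as in Section 3, belong to $\mathcal C_d$ on $\mathsf E'$. In these coordinates $z$ is still $C$-Lipschitz.

Itô's formula gives
$$d\big(Q_i(X)-Y_i-\mu_i\big)=-2\big(Q_i(X)-Y_i-\mu_i\big)dt+2\langle A_i(X-\pi X),dW\rangle .$$
In the stationary regime $X\sim\mathcal N(0,I/2)$, so $\mathbb E|X-\pi X|^2\le Ce^{-cm}$. By (4.1) and the Itô isometry, both $Q(X)-Y-\mu$ and $Q(X)-Q(\pi X)$ are exponentially small in $L^1$. Hence, on $\mathsf E'$,
$$\int|z-\mu|\,d\nu\le Ce^{-cm}. \tag{4.2}$$

**Proof of the lower bound in Theorem 2.** Take $s=0$, so that the drift is a known linear map. Each evaluation can be answered with one product $(A_i\pi x)_i$. One more product gives the value of $z$ at the output. By Lemma 5, some realization of $(A_i)$ in $\mathsf E'$ satisfies
$$\mathbb E|z(\text{output})-\mu|\ge\rho/4,$$
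where the expectation is over the seed. The function $|z-\mu|$ is $C$-Lipschitz, so (4.2) gives
$$\mathcal W_1\big(\mathrm{Law}(\text{output}),\nu\big)\ge c\rho\ge c\sqrt{d/n}.\qquad\square$$

**Proof of the lower bound in Theorem 3.** Take $n=\lfloor d/5\rfloor$ and run the algorithm with $s=0$. Apply Lemma 5 to the list of values of $z$ at its queries. With probability at least $1/2$, none of them is at distance less than $\rho$ from $\mu$. In that case the runs with $s=1$ and $s=-1$ receive identical answers.

By (4.2), on $\mathsf E'$ the two targets are $\nu(f_*)=\pm\eta^2(\rho-O(e^{-cm}))$. No number is within $\varepsilon_0=\eta^2/128$ of both. Some admissible pair therefore has failure probability at least $\frac12(\frac12-e^{-m})>\frac18$. $\square$

## 5. Proof of the upper bounds

**Lemma 6.** *Let $(b,\sigma)\in\mathcal C_d$, and run* (S) *with $X_0=0$ and $\gamma_k=4/(k+144)$. Let $Y$ be the stationary solution of* (1.1) *driven by the same Brownian motion. Then, for $[f]_1\le1$,*
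$$\mathbb E|X_n-Y_{\Gamma_n}|^2\le Cd/n,\qquad\operatorname{Var}f(X_n)\le2 .$$

*Proof.* By **(B)** and **(D)**, the generator applied to $|x|^2$ is at most $-|x|^2/2+3d$. So $\mathbb E|Y_0|^2\le6d$, and $\mathbb E|Y_t-Y_s|^2\le Cd|t-s|$ for $|t-s|\le1$.

Write $\gamma=\gamma_k\le1/36$. By **(L)** and **(D)**, one Euler step from two points with common noise multiplies their mean square distance by at most
$$1-\gamma+9\gamma^2\le1-3\gamma/4 . \tag{5.1}$$

The variable $Y_{\Gamma_k}$ equals one Euler step from $Y_{\Gamma_{k-1}}$, plus a time integral with second moment at most $Cd\gamma^3$, plus a stochastic integral with second moment at most $Cd\gamma^2$. The stochastic integral is centered given the past, so it correlates only with the noise terms of the two Euler steps. For $E_k=\mathbb E|X_k-Y_{\Gamma_k}|^2$, we get
$$E_k\le(1-3\gamma/4)E_{k-1}+C\gamma^{3/2}\sqrt{dE_{k-1}}+Cd\gamma^2\le(1-\gamma/2)E_{k-1}+Cd\gamma^2 .$$
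Induction gives $E_k\le Cd/(k+145)$.

By (5.1), the squared Lipschitz constant of $x\mapsto\mathbb E[f(X_n)\mid X_k=x]$ is at most $\prod_{j=k+1}^n(1-\gamma_j/2)$. Decompose $f(X_n)$ into martingale increments and apply the Gaussian Poincaré inequality to each. Since $\|\sigma\|\le1$,
$$\operatorname{Var}f(X_n)\le\sum_{k=1}^n\gamma_k\prod_{j=k+1}^n(1-\gamma_j/2)\le2 .\qquad\square$$

The first bound of Lemma 6 completes the proof of Theorem 2.

**Proof of Theorem 1(a).** We couple the levels by starting them at different times in the past, as in [GR, GMSVZ, FG]. Let $X^{(l)}$ be the result of $n_l=2^ld$ steps of the scheme of Lemma 6, run on $[-\Gamma_{n_l},0]$ with a common Brownian motion. Then $\mathbb E|X^{(l)}-Y_0|^2\le C2^{-l}$.

Put $\Delta_0=f(X^{(0)})$ and $\Delta_l=f(X^{(l)})-f(X^{(l-1)})$ for $l\ge1$. By Lemma 6, $\Delta_l$ has variance at most $C2^{-l}$. It costs at most $2^{l+1}d$ evaluations.

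Choose $L$ with $2^L$ of order $\varepsilon^{-2}$ such that $|\mathbb Ef(X^{(L)})-\nu(f)|\le\varepsilon/4$. For each $l\le L$, average $\lceil C(L+1)2^{-l}\varepsilon^{-2}\rceil$ copies of $\Delta_l$, all copies being independent, and add these averages. For $C$ large, the mean square error is at most $\varepsilon^2/4$. The cost is at most $Cd(L+1)^2\varepsilon^{-2}$.

This estimator is within $\varepsilon$ of $\nu(f)$ with probability at least $3/4$. By Hoeffding's inequality, the median of $C\log(1/\delta)$ independent copies fails with probability at most $\delta$. This also proves the upper bound in Theorem 3. $\square$

## 6. Applications

### 6.1. When can the Gaussian estimate be dimension-free?

Suppose that, for some $n$, inequality (1.2) holds for $f_*$ throughout $\mathcal S_{d,4}$, with $\alpha=1/2$, $c_n\ge1/2$ and $C_n\le2$. Taking $a=9$ gives a confidence interval with $\varepsilon=9/\sqrt{\Gamma_n}$ and $\delta=1/16$. If these parameters lie in the range of Theorem 1(b), then
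$$\frac{\Gamma_n}n\le\frac{81\,\ell^{C_4}}d .$$
So the average step must be at most about $1/d$, for any choice of steps and innovations. No sharper analysis of the remainder terms can remove this restriction.

### 6.2. Schemes of higher order

In Section 3 the last coordinate lies in $[0,1]$, $\nu$-almost surely. Theorem 1(b) therefore also holds for a fixed smooth bounded function $f$ of $x_d$ that equals $x_d$ on $[0,1]$.

Suppose that, for every $n$, some scheme uses $n$ evaluations and returns a point $\bar X$ with
$$|\mathbb Ef(\bar X)-\nu(f)|\le K\,(d^\theta/n)^j\qquad\text{on }\mathcal S_{d,k},$$
where $K$, $\theta\ge0$ and $j>0$ do not depend on $d$. Averaging independent copies gives accuracy $\varepsilon$, with $\delta=1/16$, at cost $O(d^\theta\varepsilon^{-2-1/j})$. For $\varepsilon=d^{-\gamma}$, Theorem 1(b) forces $\theta+\gamma/j\ge1$. Letting $\gamma\downarrow0$ gives $\theta\ge1$.

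Hence, for derivative-free Runge–Kutta methods and all other schemes based on point evaluations, a weak error bound of order $j$ on this class must carry a dimension factor $d^{\,j}$ or a higher power.
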